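\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Csa}{\mathbb{C}^{d\times d}_{\mathrm{sa}}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bS}{\mathbf{S}}
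\newcommand{\bU}{\mathbf{U}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cS}{\bar{\mathbf{S}}}\newcommand{\cG}{\bar{\mathbf{G}}}

\title{Optimal moment universality for sums of matrices\\ with Markovian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sum of self-adjoint matrices of norm at most $R$ that are generated by a Markov chain.
We prove that its tracial $L^{2p}$ norm is within $cRTp$ of that of the Gaussian matrix with the same mean and covariance, where $T$ is the total variation mixing time of the chain and its reversal.
This removes the variance-dependent error term from a theorem of Van Werde and Sanders, weakens their $\psi$-mixing assumption, and is optimal up to the absolute constant $c$.

We also address their question about chains that only have a spectral gap.
The same estimate then holds with $T$ equal to the relaxation time multiplied by a logarithmic factor, and a counterexample shows that a dimensional factor is unavoidable.
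Consequences include a lower bound on the operator norm that holds with high probability.
The main new tool is a trace inequality that bounds all higher derivatives of a tracial moment by its Hessian.
\end{abstract}

\section{Introduction}

Let $\bS=\bX_0+\bX_1+\dots+\bX_n$ be a sum of self-adjoint $d\times d$ matrices, where $\bX_0$ is deterministic and the other terms are centered with norm at most $R$.
When the summands are independent, classical matrix concentration inequalities determine the size of $\bS$ up to a logarithmic factor \cite{TroppIntro}.
More precise information comes from \emph{universality}.
Brailovskaya and Van Handel \cite{BvH} showed that the spectrum of $\bS$ is close to that of the Gaussian matrix $\bG$ with the same mean and covariance, and the latter can often be located to leading order by free probability \cite{BBvH,BCSvH}.

In many applications, the summands are instead observed along a Markov chain $Z=(Z_i)_{i=1}^n$.
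Van Werde and Sanders \cite[Theorem 2.4]{VWS} extended universality to this setting.
With $\varsigma^2=\|\sum_{i\geq1}\E\bX_i^2\|$, their main theorem states that
\begin{equation}\label{eq:VWS}
\bigl|\E[\tr\bS^{2p}]^{\frac1{2p}}-\E[\tr\bG^{2p}]^{\frac1{2p}}\bigr|
\leq cR^{\frac13}\Psi^{\frac23}\varsigma^{\frac23}p^{\frac23}+cR\Psi p,
\end{equation}
where $\Psi$ is the $\psi$-mixing time of the chain.

This estimate has two limitations.
Its first term grows with the variance, so that it diverges like $n^{1/3}$ for identically distributed summands.
Further, $\psi$-mixing asks for transition densities that are uniformly close to one, which already fails for a Gaussian autoregression.
It is asked in \cite[Section 1.2]{VWS} whether weaker notions of dependence suffice, and in particular whether a spectral gap does.

\subsection{Universality without a variance term}

Our main result, Theorem \ref{thm:main}, addresses both limitations.
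It states that
\begin{equation}\label{eq:intro}
\bigl|\E[\tr\bS^{2p}]^{\frac1{2p}}-\E[\tr\bG^{2p}]^{\frac1{2p}}\bigr|\leq cRTp,
\qquad T=\min\bigl\{\Phi,\ \tau\log_2(2d+\varsigma/R)\bigr\}.
\end{equation}
Here, $\Phi$ is the total variation mixing time of the chain and its reversal, and $\tau$ is the relaxation time.
One always has $T\leq\Phi\leq\Psi$, so the first term in \eqref{eq:VWS} can simply be deleted.
The remaining bound is of the optimal order (Proposition \ref{prop:sharp}).

For a stationary chain with absolute spectral gap $1-\lambda$, one has $\tau\leq2/(1-\lambda)$.
Thus, \eqref{eq:intro} gives universality on an arbitrary state space under this assumption alone.
One might expect that $\Psi$ could be replaced by $1/(1-\lambda)$ in \eqref{eq:VWS} without any loss.
This is false, already for $p=2$.
A chain with a constant spectral gap can make about $\log_2d$ consecutive summands commute, although independent copies of these summands would not (Proposition \ref{prop:dimension}).

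The method also gives a two-sided comparison of trace exponentials.
From this we deduce upper and lower tail bounds for $\|\bS\|$ around $\E\|\bG\|$.
A lower bound with high probability was anticipated in \cite{VWS}, but was available there only for summands that are scalar multiples of deterministic matrices.

\subsection{Related work}

For independent summands, \eqref{eq:VWS} is due to \cite[Theorem 2.9]{BvH}.
Tropp \cite{TroppExch} recently gave a more elementary proof, together with the bound $32Rp^2$ when $pR^2\leq\varsigma^2$.
To our knowledge, the two-sided bound $cRp$ is new even in this case.
For scalars, errors that do not depend on the variance are familiar from the central limit theorem in Wasserstein distance \cite{Rio,Bobkov}.

The closest work in spirit is Tropp's comparison theorem \cite{TroppComp}.
It uses Stahl's theorem to bound the trace exponential of an independent sum from above by that of a Gaussian matrix, and it has a variant for martingales.
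The idea of paying for non-Gaussianity by slightly enlarging the Gaussian variance comes from there.
For independent summands, our upper tail bound \eqref{eq:upper} is contained in \cite[Theorem 1.1]{TroppComp}, which has explicit constants and weaker assumptions.
Another recent route to upper bounds on tracial moments uses operators on Fock spaces \cite{Fock}.

For Markov chains, matrix concentration under a spectral gap is studied in \cite{GLSS,NSW}.
The leading term in these results involves a variance proxy at least as large as $\sum_i\|\E\bX_i^2\|/(1-\lambda)$.
Inequalities under uniform geometric ergodicity appear in \cite{PXZ}, and time-inhomogeneous chains are treated in \cite{Zanetti}.
These are upper bounds rather than two-sided Gaussian comparisons.
Universality of the spectrum for a different dependent model, with entries that are functions of an independent field, is established in \cite{BDM}.

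\subsection{Proof techniques}

Following \cite{BvH,VWS}, we interpolate between $\bS$ and $\bG$ and expand the derivative of a tracial moment in cumulants.
From \cite{VWS} we also take the passage to Boolean cumulants through an identity of \cite{AHLV}.
The use of such cumulants for Markov chains goes back to Statulevi\v{c}ius \cite{SS}.
Three further ingredients lead to \eqref{eq:intro}.

First, the trace inequalities in \cite{BvH,VWS} bound each term of the expansion through the matrix variance, which is how $\varsigma$ enters \eqref{eq:VWS}.
We bound these terms by the \emph{Hessian} of $\bM\mapsto\tr\bM^{2p}$ instead.
This is done by localizing the largest eigenvalue that occurs in a term and integrating over a contour just outside of it (Lemma \ref{lem:trace}).
The Hessian also governs the response to a change of the Gaussian variance, so a small such change compensates for the entire expansion.

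Second, this compensation requires a cumulant bound in terms of the covariance of $\bS$ itself, which can be far smaller than the sum of the covariances of the $\bX_i$.
We obtain it by regrouping the sum with a martingale approximation in the manner of Gordin \cite{Gordin}.

Third, a spectral gap controls scalar cumulants, and passing to matrices entry by entry costs a factor $d^{2k}$ at order $k$.
We pay this price only for tuples of times that are spread over a distance much larger than $k\tau\log d$, where the decay of correlations outweighs it.
The remaining tuples are few enough to be counted without using any decay.

\subsection{Notation}

We write $\Csa$ for the self-adjoint $d\times d$ matrices, $\one$ for the identity, $\|\cdot\|$ for the operator norm, and $\tr=\Tr/d$ for the normalized trace.
For a possibly random matrix, $\|\bM\|_q:=\E[\tr|\bM|^q]^{1/q}$.
The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

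\subsection{Structure of this paper}

Section \ref{sec:results} contains the results and Section \ref{sec:examples} contains examples, including the lower bounds.
The main theorem is proved in Section \ref{sec:proof} and the other results in Section \ref{sec:cor}.
The appendices treat the dependence coefficients and the lower bounds.

\section{Results}\label{sec:results}

\subsection{Matrix models and parameters}

We work with the model of \cite{VWS}.
Let $Z=(Z_i)_{i=1}^n$ be a Markov chain with values in standard Borel spaces.
It need not be stationary or time-homogeneous.
Let $\bX_0\in\Csa$ be deterministic.
For $i\geq1$, let $\bX_i$ be a bounded measurable $\Csa$-valued function of $Z_i$ with $\E\bX_i=0$.
Set
\[
\cS:=\sum_{i=1}^n\bX_i\qquad\text{and}\qquad\bS:=\bX_0+\cS.
\]

\subsubsection{Gaussian model}

Let $\cG$ be a centered Gaussian element of the real vector space $\Csa$ that has the same covariance as $\cS$ and is independent of $Z$.
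The \emph{Gaussian model} of $\bS$ is $\bG:=\bX_0+\cG$.
We also use the rescaled models
\[
\bG_\varepsilon:=\bX_0+\sqrt{1+\varepsilon}\,\cG,\qquad\varepsilon\in[-1,1].
\]

\subsubsection{Dependence parameters}

For random variables $V$ and $W$, let
\[
\varphi(V,W):=\sup_{A\in\sigma(V),\,B\in\sigma(W)}\frac{|\P(A\cap B)-\P(A)\P(B)|}{\min\{\P(A),\P(B)\}},
\]
where only events of positive probability are considered.
Let $\rho(V,W)$ be the maximal correlation, that is, the supremum of $\E[f(V)g(W)]$ over centered real functions with variance at most one.
The \emph{two-sided mixing time} and the \emph{relaxation time} are
\begin{align*}
\Phi&:=\min\{j\geq1:\varphi(Z_i,Z_{i+j})\leq1/4\text{ for all }1\leq i\leq n-j\},\\
\tau&:=\min\{j\geq1:\rho(Z_i,Z_{i+j})\leq1/2\text{ for all }1\leq i\leq n-j\}.
\end{align*}

\begin{remark}
The parameter $\Psi$ of \cite{VWS} is defined like $\Phi$, but with the smaller denominator $\P(A)\P(B)$.
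Hence, $\Phi\leq\Psi$.
For a stationary reversible chain on a finite space, $\Phi$ is at most the usual total variation mixing time.
For a stationary chain whose transition operator has norm $\lambda<1$ on the centered functions in $L^2$, we call $1-\lambda$ the \emph{absolute spectral gap}.
Then $\rho(Z_i,Z_{i+j})\leq\lambda^j$, so that $\tau\leq2/(1-\lambda)$.
\end{remark}

\subsubsection{Matrix parameters}

Let $R$ be the essential supremum of $\max_{i\geq1}\|\bX_i\|$, which we assume to be nonzero.
Define
\begin{equation}\label{eq:T}
\varsigma^2:=\Bigl\|\sum_{i=1}^n\E\bX_i^2\Bigr\|,\qquad K:=2d+\varsigma/R,\qquad T:=\min\{\Phi,\ \tau\log_2K\}.
\end{equation}
Note that $2\leq K\leq2d+\sqrt n$.
The corollaries further involve
\[
\sigma^2:=\|\E\cS^2\|,\qquad
\sigma_*^2:=\sup_{\|u\|=1}\E\langle u,\cS u\rangle^2,\qquad
v^2:=\sup_{\Tr|\bM|^2\leq1}\E|\Tr\bM\cS|^2.
\]
None of these parameters depends on $\bX_0$.

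Let $\bS_\free$ be the free-probabilistic model that is associated with $\bG$ in \cite{BBvH}.
We only need the following facts.
By \cite[Section 2.1]{BBvH},
\begin{equation}\label{eq:pisier}
\sigma_*\leq v\qquad\text{and}\qquad\sigma\leq\|\bS_\free\|\leq\|\bX_0\|+2\sigma.
\end{equation}
By \cite[Theorem 1.1]{BCSvH}, if $d\geq2$ then
\begin{equation}\label{eq:free}
\bigl|\E\|\bG\|-\|\bS_\free\|\bigr|\leq Cv^{1/2}\sigma^{1/2}(\ln d)^{3/4}.
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all integers $p\geq1$,
\[
\bigl|\E[\tr\bS^{2p}]^{\frac1{2p}}-\E[\tr\bG^{2p}]^{\frac1{2p}}\bigr|\leq cRTp.
\]
\end{theorem}

The same argument places the trace exponential of $\bS$ between those of two Gaussian matrices.

\begin{theorem}\label{thm:exp}
There is an absolute constant $c_*>0$ such that, whenever $\theta>0$ and $c_*RT\theta\leq\varepsilon\leq1$,
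\[
e^{-\varepsilon^3}\,\E\tr e^{\theta\bG_{-\varepsilon}}\leq\E\tr e^{\theta\bS}\leq e^{\varepsilon^3}\,\E\tr e^{\theta\bG_\varepsilon}.
\]
\end{theorem}

Because this comparison is two-sided, it controls both tails of the largest eigenvalue without a separate concentration inequality for the chain.

\begin{corollary}\label{cor:tails}
Let $\nu^2:=\sigma_*^2+RT\,\E\|\cG\|+(RT)^2$.
Then, for all $x>0$,
\begin{align}
\P\bigl(\lambda_{\max}(\bS)\geq\E\lambda_{\max}(\bG)+C\nu\sqrt x+CRTx\bigr)&\leq de^{-x},\label{eq:upper}\\
\P\bigl(\lambda_{\max}(\bS)\leq\E\lambda_{\max}(\bG)-x\nu\ln(2d)\bigr)&\leq Cx^{-2}.\label{eq:lower}
\end{align}
In particular, $|\E\lambda_{\max}(\bS)-\E\lambda_{\max}(\bG)|\leq C\nu\ln(2d)$.
These statements remain valid if $\lambda_{\max}$ is replaced by the operator norm and $d$ by $2d$.
\end{corollary}

Gaussian theory now gives the sharp leading order of the norm, as well as a Bernstein inequality whose leading term is the exact variance.

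\begin{corollary}\label{cor:free}
Consider a sequence of models with $d\geq2$ and $v(\ln d)^{3/2}=o(\sigma)$.
If $RT\ln d=o(\sigma)$, then $\|\bS\|\leq(1+o(1))\|\bS_\free\|$ with probability tending to one.
If $RT(\ln d)^2=o(\sigma)$, then $\|\bS\|/\|\bS_\free\|\to1$ in probability.
\end{corollary}

\begin{corollary}\label{cor:bernstein}
If $\bX_0=0$, then $\E\|\bS\|\leq C\sigma\sqrt{\ln(2d)}+CRT\ln(2d)$.
\end{corollary}

For comparison, the error in \eqref{eq:VWS} at $p\approx\ln d$ is $o(\sigma)$ only if $R\Psi^2(\varsigma/\sigma)^2(\ln d)^2=o(\sigma)$.

\begin{remark}
Some questions are left open.
Under a spectral gap, we show that a factor $\sqrt{\log d}$ is necessary, but we do not determine the optimal power of $\log d$.
In that setting, the second term of Corollary \ref{cor:bernstein} exceeds its counterpart in \cite{NSW} by the factor $\log_2K$.
The lower tail \eqref{eq:lower} decays only polynomially, and we do not treat the interior of the spectrum.
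\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Markovian entries}

Let $Z$ be stationary with a fixed absolute spectral gap $1-\lambda>0$.
Fill the $n=d(d+1)/2$ entries on and above the diagonal of a symmetric matrix $\bS$, in any order, with centered variables $f_t(Z_t)\in[-1,1]$.
Then $R\leq1$ and $\varsigma^2\leq dR^2$, so that $T=O(\ln d)$.

Centered functions $u_t(Z_t)$ with values in a Hilbert space satisfy $\E\|\sum_tu_t\|^2\leq\frac{1+\lambda}{1-\lambda}\sum_t\E\|u_t\|^2$, as is seen by expanding the square.
This gives $\sigma=O(\sqrt d)$ and $v=O(1)$.
By \eqref{eq:pisier} and \eqref{eq:free}, we then have $\nu=O(d^{1/4})$, and Corollary \ref{cor:tails} yields
\[
\|\bS\|=\|\bS_\free\|+O(d^{1/4}\ln d)
\]
in probability and in expectation.
This covers the Gaussian autoregression $Z_{t+1}=\lambda Z_t+\sqrt{1-\lambda^2}\,g_t$ with $0<\lambda<1$.
There, $\Psi=n$ and \eqref{eq:VWS} gives no information.

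\subsection{Lower bounds}

The following three propositions are proved in Appendix \ref{apx:lower}.
The first shows that the bound $R\Phi p$ has the optimal order in all of its parameters, even among $\psi$-mixing chains.

\begin{proposition}\label{prop:sharp}
For all integers $p\geq2$ and $L\geq1$, there is a model with $d=1$, $R=1$ and $\Psi\leq L$ for which $\|\bG\|_{2p}-\|\bS\|_{2p}\geq Lp/15$.
\end{proposition}

The other two show that neither term can be removed from $K=2d+\varsigma/R$.

\begin{proposition}\label{prop:dimension}
For every even $n\geq8$, there is a model with $d=2^{n+1}$, $R=1$ and $\varsigma^2=n$, generated by a stationary chain on a finite space with absolute spectral gap at least $1-2^{-1/2}$, for which
\[
\|\bS\|_4-\|\bG\|_4\geq0.03\sqrt n.
\]
\end{proposition}

If $\Psi$ is replaced by a constant, then the right-hand side of \eqref{eq:VWS} is $O(n^{1/3})$ in this example.
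The direct analogue of \eqref{eq:VWS} for a spectral gap is therefore false.

\begin{proposition}\label{prop:winding}
There is a sequence of models with $d=1$, $R=1$ and $\tau\leq C$ along which $\|\bS\|_4-\|\bG\|_4$ tends to infinity and is at least $c\log_2K$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:cumulants} bounds the cumulants of $\cS$ and is the only place where the Markov chain is used.
Section \ref{sec:trace} contains the trace inequality.
The two are combined by interpolation in Section \ref{sec:interpolation}, and the proof is completed in Section \ref{sec:conclusion}.

\subsection{Cumulants of the summed matrix}\label{sec:cumulants}

Let $(\bE_\alpha)$ be the real basis of $\Csa$ that consists of the $d^2$ matrices $e_ae_a^*$, $e_ae_b^*+e_be_a^*$ and $\mathrm i(e_ae_b^*-e_be_a^*)$ with $a<b$.
Write $\bH=\sum_\alpha\bH^\alpha\bE_\alpha$, and note that $\|\bE_\alpha\|=1$ and $|\bH^\alpha|\leq\|\bH\|$.
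For a real-multilinear map $\Lambda:(\Csa)^k\to\mathbb C$ and random matrices $\bH_1,\dots,\bH_k$, define
\[
\kappa_\Lambda(\bH_1,\dots,\bH_k):=\sum_{\alpha_1,\dots,\alpha_k}\kappa(\bH_1^{\alpha_1},\dots,\bH_k^{\alpha_k})\,\Lambda(\bE_{\alpha_1},\dots,\bE_{\alpha_k}),
\]
where $\kappa$ is the classical joint cumulant.
We abbreviate $\kappa_\Lambda(\bH):=\kappa_\Lambda(\bH,\dots,\bH)$.

A \emph{Euclidean seminorm} $N$ on $\Csa$ is the square root of a nonnegative quadratic form.
We set $\|N\|:=\sup_{\|\bH\|\leq1}N(\bH)$.
We say that $\Lambda$ is \emph{dominated by $N$} if there are two positions $a\neq b$ such that
\begin{equation}\label{eq:dominated}
|\Lambda(\bH_1,\dots,\bH_k)|\leq N(\bH_a)N(\bH_b)\prod_{l\neq a,b}\|\bH_l\|\qquad\text{for all }\bH_1,\dots,\bH_k\in\Csa.
\end{equation}

\begin{proposition}\label{prop:cumulant}
There is an absolute constant $c_0$ such that the following holds with $B:=c_0RT$.
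If $k\geq3$ and the $k$-linear map $\Lambda$ is dominated by a Euclidean seminorm $N$, then
\[
|\kappa_\Lambda(\cS)|\leq k!\,B^{k-2}\bigl(\E N(\cS)^2+B^2\|N\|^2\bigr).
\]
\end{proposition}

\subsubsection{Regrouping the summands}

Put $B_0:=12RT$ and $\delta:=K^{-3}\leq1/8$.

\begin{lemma}\label{lem:regroup}
There are a Markov chain $W_1,\dots,W_m$ and centered self-adjoint matrices $\bY_j=\bY_j(W_j)$ with $\sum_j\bY_j=\cS$ and $\|\bY_j\|\leq B_0$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi(W_j,W_l)\leq2^{-(l-j-1)}$ for all $j\leq l$;
\item[(b)] $\rho(W_j,W_l)\leq\delta^{\,l-j-1}$ for all $j\leq l$.
\end{enumerate}
Moreover, given a Euclidean seminorm $N$, set $\omega_j:=\E N(\bY_j)^2$ in case (a) and $\omega_j:=\E N(\bY_j)^2+\delta\|N\|^2\,\E\|\bY_j\|^2$ in case (b).
Then
\begin{equation}\label{eq:omega}
\sum_{j=1}^m\omega_j\leq2\bigl(\E N(\cS)^2+B_0^2\|N\|^2\bigr).
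\end{equation}
\end{lemma}

\begin{proof}
Extend $Z$ by constants to all $i\notin\{1,\dots,n\}$, and let $\bX_i=0$ for $i>n$.
For a block length $L$ to be chosen, put $m:=\lceil n/L\rceil$ and
\[
W_j:=(Z_{(j-1)L},\dots,Z_{jL}),\qquad\bA_j:=\sum_{i=(j-1)L+1}^{jL}\bX_i.
\]
The sequence $W$ is a Markov chain.
For $j<l$, so is $(W_j,Z_{jL},Z_{(l-1)L},W_l)$.
By Lemma \ref{lem:mixing}, the coefficients $\varphi$ and $\rho$ of $(W_j,W_l)$ are hence at most those of $(Z_{jL},Z_{(l-1)L})$.

Let $\E_j$ denote conditional expectation given $(Z_i)_{i\leq jL}$, and set $\bH_j:=\sum_{l>j}\E_j\bA_l$.
This is a function of $Z_{jL}$, and $\bH_0=\bH_m=0$.
The martingale differences
\[
\bD_j:=\E_j\cS-\E_{j-1}\cS=\bA_j+\bH_j-\bH_{j-1}
\]
are thus functions of $W_j$.
They sum to $\cS$, and by orthogonality $\sum_j\E N(\bD_j)^2=\E N(\cS)^2$.

Suppose first that $T=\Phi$.
Take $L:=\Phi$ and $\bY_j:=\bD_j$.
Then \eqref{eq:omega} holds, and (a) follows from Lemma \ref{lem:mixing}.
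The same lemma gives
\[
\|\bH_j\|\leq\sum_{s\geq1}2R\,\varphi(Z_{jL},Z_{jL+s})\leq2R\sum_{s\geq1}2^{-\lfloor s/L\rfloor}\leq4RL,
\]
so that $\|\bY_j\|\leq9RL\leq B_0$.

Otherwise, $T=\tau\log_2K$.
Take $L:=\tau\lceil3\log_2K\rceil\leq4T$, so that (b) follows from Lemma \ref{lem:mixing}.
We no longer have a good uniform bound on $\bH_j$, so we keep only its first term.
Let $\bH_j':=\E_j\bA_{j+1}$ and $\bH_j'':=\bH_j-\bH_j'$, and set
\[
\bY_j:=\bA_j+\bH_j'-\bH_{j-1}'=\bD_j-\bH_j''+\bH_{j-1}''.
\]
These are centered functions of $W_j$ that sum to $\cS$, and $\|\bY_j\|\leq3RL\leq B_0$.

To verify \eqref{eq:omega}, write $[\bM]:=(\E\Tr\bM^2)^{1/2}$.
By Cauchy--Schwarz,
\[
\Sigma^2:=\sum_j[\bA_j]^2\leq L\sum_{i\geq1}\E\Tr\bX_i^2\leq Ld\varsigma^2\leq(RL)^2/\delta.
\]
Conditional expectation is a contraction, so $\sum_j\E\|\bY_j\|^2\leq9\Sigma^2$.
Applying the bound on the maximal correlation to every entry gives $[\E_j\bA_l]\leq\delta^{l-j-1}[\bA_l]$ for $l>j$.
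Young's convolution inequality then yields $(\sum_j[\bH_j'']^2)^{1/2}\leq\frac\delta{1-\delta}\Sigma\leq2\delta\Sigma$.
Consequently,
\[
\Bigl(\sum_j\E N(\bY_j)^2\Bigr)^{1/2}\leq\bigl(\E N(\cS)^2\bigr)^{1/2}+4\delta\Sigma\|N\|.
\]
It follows that $\sum_j\omega_j\leq2\E N(\cS)^2+(32\delta^2+9\delta)\Sigma^2\|N\|^2$.
Finally, $(32\delta^2+9\delta)\Sigma^2\leq13(RL)^2\leq2B_0^2$.
\end{proof}

\subsubsection{Boolean cumulants}

We recall two identities that are also the starting point of \cite{VWS}.
The Boolean cumulant of bounded real random variables is
\[
\mathfrak b(y_1,\dots,y_r):=\sum_{s\geq0}\ \sum_{1\leq i_1<\dots<i_s<r}(-1)^s\,\E[y_1\cdots y_{i_1}]\,\E[y_{i_1+1}\cdots y_{i_2}]\cdots\E[y_{i_s+1}\cdots y_r].
\]
Let $\mu$ be a permutation of $\{1,\dots,k\}$.
An index $l\geq2$ is an \emph{ascent} if $\mu(l)>\mu(l-1)$.
The \emph{runs} of $\mu$ are the maximal increasing segments of the word $\mu(1)\cdots\mu(k)$.
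By \cite[Corollary 1.6]{AHLV},
\begin{equation}\label{eq:AHLV}
\kappa(y_1,\dots,y_k)=\sum_{\mu:\,\mu(1)=1}(-1)^{\#\mathrm{runs}(\mu)-1}\prod_{J\in\mathrm{runs}(\mu)}\mathfrak b(y_l:l\in J),
\end{equation}
where the arguments of each Boolean cumulant are in increasing order.

For $t\leq t'$, consider the signed kernel $Q_{t,t'}(w,\cdot):=\P(W_{t'}\in\cdot\mid W_t=w)-\P(W_{t'}\in\cdot)$.
If $t_1\leq\dots\leq t_r$, then expanding the product below and using the Markov property gives
\begin{equation}\label{eq:boolean}
\mathfrak b\bigl(g_1(W_{t_1}),\dots,g_r(W_{t_r})\bigr)=\int\prod_{s=1}^rg_s(w_s)\ \P_{W_{t_1}}(\dd w_1)\prod_{s=2}^rQ_{t_{s-1},t_s}(w_{s-1},\dd w_s);
\end{equation}
see also \cite[(1.62)]{SS}.

As an operator between $L^2$ spaces, $Q_{t,t'}$ has norm $\rho(W_t,W_{t'})$.
Its total variation kernel satisfies
\begin{equation}\label{eq:TV}
\int|Q_{t,t'}|(w,\dd w')\leq2\varphi(W_t,W_{t'}),\qquad
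\int\P_{W_t}(\dd w)\,|Q_{t,t'}|(w,\cdot)\leq2\varphi(W_t,W_{t'})\,\P_{W_{t'}},
\end{equation}
the former for almost every $w$.
Indeed, the first inequality is part of Lemma \ref{lem:mixing}.
The measure $\P_{W_t}(\dd w)|Q_{t,t'}|(w,\dd w')$ is the total variation of $\P_{W_t,W_{t'}}-\P_{W_t}\otimes\P_{W_{t'}}$, so the second inequality is the first with the two variables interchanged.

\subsubsection{Summation over the times}

\begin{proof}[Proof of Proposition \ref{prop:cumulant}]
Use the decomposition from Lemma \ref{lem:regroup}.
We claim that for all $j_1,\dots,j_k$, with $\Omega:=\sum_{l=1}^k\omega_{j_l}$,
\begin{equation}\label{eq:tuple}
|\kappa_\Lambda(\bY_{j_1},\dots,\bY_{j_k})|\leq16^kB_0^{k-2}\,\Omega\sum_\mu\prod_{l=2}^k2^{-|j_{\mu(l)}-j_{\mu(l-1)}|/2},
\end{equation}
where $\mu$ runs over all permutations.
Classical cumulants are symmetric, and permuting the arguments of $\Lambda$ preserves domination.
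We may thus assume that $j_1\leq\dots\leq j_k$.

By \eqref{eq:AHLV} and \eqref{eq:boolean}, the left-hand side of \eqref{eq:tuple} is at most $\sum_{\mu(1)=1}|I_\mu|$, where
\[
I_\mu:=\int\Lambda\bigl(\bY_{j_1}(w_1),\dots,\bY_{j_k}(w_k)\bigr)\,\beta_\mu(\dd w)
\]
and $\beta_\mu$ is the product over the runs of $\mu$ of the signed measures in \eqref{eq:boolean}.
There is one kernel $Q$ in $\beta_\mu$ for every ascent.
Define the total rise
\[
A:=\sum_{l\text{ ascent}}\bigl(j_{\mu(l)}-j_{\mu(l-1)}\bigr).
\]
The path $l\mapsto j_{\mu(l)}$ can only rise at ascents.
Since it starts at its minimum, it cannot fall by more than it rises.
Hence, $2A\geq\sum_{l=2}^k|j_{\mu(l)}-j_{\mu(l-1)}|$, and \eqref{eq:tuple} will follow from
\begin{equation}\label{eq:Imu}
|I_\mu|\leq16^kB_0^{k-2}\,2^{-A}\,\Omega.
\end{equation}

Let $\Theta:=\prod_{l\text{ ascent}}2\varphi(W_{j_{\mu(l-1)}},W_{j_{\mu(l)}})$.
Then the $l$th marginal of $|\beta_\mu|$ is at most $\Theta\,\P_{W_{j_l}}$ for every $l$.
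To see this, integrate out the coordinates that precede $l$ in its run with the second inequality in \eqref{eq:TV}, and all other coordinates with the first.
Now \eqref{eq:dominated} and Cauchy--Schwarz give
\[
|I_\mu|\leq B_0^{k-2}\,\Theta\,\bigl(\E N(\bY_{j_a})^2\,\E N(\bY_{j_b})^2\bigr)^{1/2}\leq B_0^{k-2}\,\Theta\,\Omega.
\]
In case (a), we have $\Theta\leq4^k2^{-A}$.
In case (b) with $A<3k$, we have $\Theta\leq2^k\leq16^k2^{-A}$ because $\varphi\leq1$.
This proves \eqref{eq:Imu} in both situations.

It remains to consider case (b) with $A\geq3k$.
If some run has length one, then $I_\mu=0$ because the $\bY_j$ are centered.
Otherwise, expand $I_\mu$ in the basis $(\bE_\alpha)$.
This gives $d^{2k}$ products of scalar Boolean cumulants, with coefficients of modulus at most $\|N\|^2$.
Reading \eqref{eq:boolean} as a product of operators on $L^2$ bounds its modulus by
\[
\|g_1\|_{L^2}\|g_r\|_{L^2}\prod_{s=2}^{r-1}\|g_s\|_{L^\infty}\prod_{s=2}^r\rho(W_{t_{s-1}},W_{t_s}).
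\]
We keep the two $L^2$ norms for one run and bound all other norms by $B_0$.
As there are fewer than $k$ ascents, this yields
\[
|I_\mu|\leq d^{2k}\delta^{A-k}B_0^{k-2}\|N\|^2\sum_{l=1}^k\E\|\bY_{j_l}\|^2.
\]
Here, $d^{2k}\delta^{A-k}=(d^2\delta)^k\delta^{A-2k}\leq K^{-k}\delta^{A/3}\leq\delta\,2^{-A}$.
This proves \eqref{eq:Imu}, and hence \eqref{eq:tuple}.

Finally, we sum \eqref{eq:tuple} over $j_1,\dots,j_k$.
For fixed $\mu$, $l$ and $j_l$, the product in \eqref{eq:tuple} sums to at most $6^{k-1}$ over the other indices, since $\sum_{s\in\mathbb Z}2^{-|s|/2}<6$.
By multilinearity and \eqref{eq:omega},
\[
|\kappa_\Lambda(\cS)|\leq2k\,16^k6^{k-1}\,k!\,B_0^{k-2}\bigl(\E N(\cS)^2+B_0^2\|N\|^2\bigr).
\]
The result follows because $2k\,16^k6^{k-1}\leq C^{k-2}$ for $k\geq3$.
\end{proof}

\subsection{Bounding higher derivatives by the Hessian}\label{sec:trace}

Fix an integer $p\geq2$ and a deterministic $\bM\in\Csa$.
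For $2\leq k\leq2p$, define
\[
\Lambda_k(\bH_1,\dots,\bH_k):=\sum_{\substack{r_1,\dots,r_k\geq0\\r_1+\dots+r_k=2p-k}}\tr[\bM^{r_1}\bH_1\cdots\bM^{r_k}\bH_k].
\]
Differentiating $\frac\dd{\dd s}\tr(\bM+s\bH)^{2p}=2p\tr[(\bM+s\bH)^{2p-1}\bH]$ another $k-1$ times gives
\begin{equation}\label{eq:derivative}
\frac{\dd^k}{\dd s^k}\Big|_{s=0}\tr(\bM+s\bH)^{2p}=2p\,(k-1)!\,\Lambda_k(\bH,\dots,\bH).
\end{equation}

Suppose for now that $\bM$ is invertible.
Let $x_1,\dots,x_d$ be its eigenvalues, and write matrices in a corresponding orthonormal eigenbasis.
For nonzero reals $x,y$, put $\mathfrak m:=\max\{|x|,|y|\}$ and
\[
h(x,y):=\sum_{r=0}^{2p-2}x^ry^{2p-2-r},\qquad h_k(x,y):=\mathfrak m^{2-k}h(x,y).
\]
We have
\begin{equation}\label{eq:h}
\frac{\mathfrak m^{2p-1}}{|x-y|+\mathfrak m/p}\leq h(x,y)\leq(2p-1)\,\mathfrak m^{2p-2}.
\end{equation}
The upper bound is clear.
For the lower bound, symmetry and homogeneity allow us to take $x=1$ and $y=1-s$ with $0<s\leq2$, the case $s=0$ following by continuity.
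Then $h=(1-y^{2p-1})/s$, and it suffices to note that $y^{2p-1}\leq1/(1+ps)$.

In particular $h>0$, so we can define Euclidean seminorms by
\[
N_k(\bH)^2:=\frac1d\sum_{a,b=1}^dh_k(x_a,x_b)\,|\bH_{ab}|^2.
\]
Note that $N_2(\bH)^2=\Lambda_2(\bH,\bH)$ is the Hessian of the tracial moment, divided by $2p$.

\begin{lemma}\label{lem:trace}
For $3\leq k\leq2p$, the map $\Lambda_k$ equals $6e^{2k}(2p/k)^{k-2}$ times a sum of $k$ multilinear maps that are dominated by $N_k$.
\end{lemma}

\begin{proof}
Let $\gamma:=1+k/(2p)$, so that $\gamma^{2p}\leq e^k$.
For $j\in\mathbb Z$, let $\bP_j$ be the spectral projection of $\bM$ for the set $\{\gamma^{j-1}<|x|\leq\gamma^j\}$.
Put $\bP_{<j}:=\sum_{i<j}\bP_i$ and $\bP_{\leq j}:=\sum_{i\leq j}\bP_i$.

Insert $\one=\sum_i\bP_i$ next to each of the $k$ powers of $\bM$ in $\Lambda_k$.
Group the resulting terms by the largest index $j$ that occurs and by the first position $s$ where it does.
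This gives $\Lambda_k=\sum_{s=1}^k\sum_j\Lambda_{k,s,j}$, where
\[
\Lambda_{k,s,j}(\bH_1,\dots,\bH_k):=\sum_{r_1+\dots+r_k=2p-k}\tr[\Pi_1\bM^{r_1}\bH_1\cdots\Pi_k\bM^{r_k}\bH_k]
\]
with $\Pi_l=\bP_{<j}$ for $l<s$, $\Pi_s=\bP_j$, and $\Pi_l=\bP_{\leq j}$ for $l>s$.
Let $N_{k,j}(\bH)^2$ be the part of the sum defining $N_k(\bH)^2$ in which $\gamma^{j-1}<|x_a|\leq\gamma^j$.
We will show that, with positions read modulo $k$,
\begin{equation}\label{eq:window}
|\Lambda_{k,s,j}(\bH_1,\dots,\bH_k)|\leq6e^{2k}\Bigl(\frac{2p}k\Bigr)^{k-2}N_{k,j}(\bH_{s-1})\,N_{k,j}(\bH_s)\prod_{l\neq s-1,s}\|\bH_l\|.
\end{equation}
Since $\sum_jN_{k,j}^2=N_k^2$, the lemma then follows by Cauchy--Schwarz in $j$.

Fix $s$ and $j$.
Put $r:=\gamma^j$ and $\eta:=(\gamma-1)r=kr/(2p)$.
For $z$ on the circle $|z|=\gamma r$, let $\Delta(z)\geq\eta$ be the distance from $z$ to the interval $[-r,r]$.
Below, all inverses are taken on the range of $\bP_{\leq j}$.
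Expanding the resolvents in powers of $1/z$ shows that
\begin{equation}\label{eq:contour}
\Lambda_{k,s,j}(\bH_1,\dots,\bH_k)=\frac1{2\pi\mathrm i}\oint_{|z|=\gamma r}z^{2p-1}\tr\Bigl[\prod_{l=1}^k\Pi_l(z-\bM)^{-1}\bH_l\Bigr]\dd z.
\end{equation}

Let $\bC:=\bP_{\leq j}|z-\bM|^{-1/2}$, so that $\|\bC\|^2\leq1/\Delta(z)$.
We can write $\Pi_l(z-\bM)^{-1}=\bC\bU_l\bC$ with $\|\bU_l\|\leq1$ and $\bU_s=\bP_j\bU_s\bP_j$.
The trace in \eqref{eq:contour} then equals $\tr\prod_l(\bU_l\bC\bH_l\bC)$.
By H\"older's inequality, its modulus is at most
\begin{equation}\label{eq:holder}
\|\bP_j\bC\bH_{s-1}\bC\|_2\,\|\bP_j\bC\bH_s\bC\|_2\,\Delta(z)^{-(k-2)}\prod_{l\neq s-1,s}\|\bH_l\|,
\end{equation}
where we took an adjoint in the first factor.

Consider reals with $r/\gamma<|x|\leq r$ and $|y|\leq r$, so that $r/\gamma<\mathfrak m\leq r$.
The smaller of $|z-x|$ and $|z-y|$ is at least $\Delta(z)$.
The larger is at least $|x-y|/2$ and also at least $\eta\geq\mathfrak m/p$.
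Hence, by \eqref{eq:h},
\[
\frac1{|z-x||z-y|}\leq\frac3{\Delta(z)\,(|x-y|+\mathfrak m/p)}\leq\frac{3h_k(x,y)}{\Delta(z)\,\mathfrak m^{2p-k+1}}\leq\frac{3e^kh_k(x,y)}{\Delta(z)\,r^{2p-k+1}}.
\]
Summing over the matrix entries, we find that
\begin{equation}\label{eq:HS}
\|\bP_j\bC\bH\bC\|_2^2\leq\frac{3e^k}{\Delta(z)\,r^{2p-k+1}}\,N_{k,j}(\bH)^2.
\end{equation}

If $t$ is the arc length from $z$ to the nearest of the points $\pm\gamma r$, then $\Delta(z)\geq|\operatorname{Im}z|\geq2t/\pi$.
Since $k\geq3$, it follows that
\begin{equation}\label{eq:arc}
\frac1{2\pi}\oint\frac{|\dd z|}{\Delta(z)^{k-1}}\leq\frac{4}{2\pi\eta^{k-3}}\int_0^\infty\frac{\dd t}{\max\{\eta,2t/\pi\}^2}=\frac2{\eta^{k-2}}.
\end{equation}
Insert \eqref{eq:holder}--\eqref{eq:arc} and $|z|^{2p-1}\leq e^kr^{2p-1}$ into \eqref{eq:contour}.
The resulting constant is $6e^{2k}(r/\eta)^{k-2}$, which is the one in \eqref{eq:window}.
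\end{proof}

We now apply Proposition \ref{prop:cumulant} to each of the $k$ pieces.
To display the dependence on $\bM$, write
\[
\mathcal K_k(\bM):=\kappa_{\Lambda_k}(\cS)\qquad\text{and}\qquad\mathcal J(\bM):=B^2\Lambda_2(\one,\one).
\]
These are deterministic polynomial functions of $\bM$.
Let $g$ be a standard Gaussian variable that is independent of everything else.

\begin{corollary}\label{cor:absorb}
There is an absolute constant $c_1\geq2$ such that the following holds with $b:=c_1Bp$.
For all $\bM\in\Csa$ and $0<\varepsilon\leq1$,
\[
\sum_{k=3}^{2p}|\mathcal K_k(\bM)|\leq\varepsilon\bigl(\mathcal K_2(\bM)+\mathcal J(\bM)\bigr)+2p\varepsilon\Bigl(\frac{2b}\varepsilon\Bigr)^{2p-2}\bigl(\E\tr\cS^2+B^2\bigr).
\]
\end{corollary}

\begin{proof}
By continuity, we may assume that $\bM$ is invertible.
Let $\Gamma:=\cG+Bg\one$.
Then $\E N(\Gamma)^2=\E N(\cS)^2+B^2N(\one)^2$ for every Euclidean seminorm $N$.
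The upper bound in \eqref{eq:h} gives $h_k(x,y)\leq h_k(x,x)+h_k(y,y)$.
Rows and columns of $\bH$ have length at most $\|\bH\|$, so this implies $\|N_k\|^2\leq2N_k(\one)^2$.
Lemma \ref{lem:trace}, Proposition \ref{prop:cumulant} and $k!\leq k^k$ now yield
\[
|\mathcal K_k(\bM)|\leq12k^3e^{2k}(2pB)^{k-2}\,\E N_k(\Gamma)^2\leq b^{k-2}\,\E N_k(\Gamma)^2
\]
for $k\geq3$, provided that $c_1$ is large enough.

Put $\ell:=2b/\varepsilon$.
If $\mathfrak m\geq\ell$, then $b^{k-2}h_k\leq(\varepsilon/2)^{k-2}h$.
If $\mathfrak m<\ell$, then $b^{k-2}h_k\leq2p\,b^{k-2}\ell^{2p-k}=(\varepsilon/2)^{k-2}\,2p\,\ell^{2p-2}$.
In either case,
\[
\sum_{k=3}^{2p}b^{k-2}h_k(x,y)\leq\varepsilon h(x,y)+2p\varepsilon\ell^{2p-2}.
\]
Hence, $\sum_{k\geq3}|\mathcal K_k(\bM)|\leq\varepsilon\,\E N_2(\Gamma)^2+2p\varepsilon\ell^{2p-2}\,\E\tr\Gamma^2$.
This is the claim, since $\E N_2(\Gamma)^2=\mathcal K_2(\bM)+\mathcal J(\bM)$.
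\end{proof}

\subsection{Interpolation with a perturbed variance}\label{sec:interpolation}

\begin{proposition}\label{prop:sandwich}
Let $p\geq2$ and $0<\varepsilon\leq1$, and set $\mathcal E:=2p^2\varepsilon(2b/\varepsilon)^{2p-2}(\E\tr\cS^2+B^2)$.
Then
\begin{align*}
\E\tr\bS^{2p}&\leq\E\tr(\bG_\varepsilon+\sqrt\varepsilon Bg\one)^{2p}+\mathcal E,\\
\E\tr\bG_{-\varepsilon}^{2p}&\leq\E\tr(\bS+\sqrt\varepsilon Bg\one)^{2p}+\mathcal E.
\end{align*}
\end{proposition}

\begin{proof}
Let $F(t,\alpha,\beta):=\E\tr\bM^{2p}$, where $\bM:=\bX_0+\sqrt t\,\cS+\sqrt\alpha\,\cG+\sqrt\beta\,Bg\one$.
We use the cumulant expansion, as in \cite[Section 4]{BvH}.
Let $\bH$ be a centered random matrix with all moments finite, and let $\mathcal D_k$ be the differential operator $\sum\kappa(\bH^{\alpha_1},\dots,\bH^{\alpha_k})\partial_{\alpha_1}\cdots\partial_{\alpha_k}$.
By Taylor's formula and the definition of cumulants, every polynomial $f$ on $\Csa$ satisfies
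\[
\E f(\cdot+\sqrt t\,\bH)=\exp\Bigl(\sum_{k\geq2}\frac{t^{k/2}}{k!}\mathcal D_k\Bigr)f,
\]
where only finitely many terms act nontrivially.
The derivative in $t$ therefore equals $\frac12\sum_{k\geq2}\frac{t^{k/2-1}}{(k-1)!}\,\E(\mathcal D_kf)(\cdot+\sqrt t\,\bH)$.
Gaussian cumulants of order $k\geq3$ vanish, so \eqref{eq:derivative} gives
\[
\partial_tF=p\sum_{k=2}^{2p}t^{k/2-1}\,\E\mathcal K_k(\bM),\qquad
\partial_\alpha F=p\,\E\mathcal K_2(\bM),\qquad
\partial_\beta F=p\,\E\mathcal J(\bM).
\]
For $0<t<1$, Corollary \ref{cor:absorb} now implies that
\begin{align*}
\frac\dd{\dd t}F\bigl(t,(1+\varepsilon)(1-t),\varepsilon(1-t)\bigr)&=p\,\E\Bigl[\sum_{k=3}^{2p}t^{k/2-1}\mathcal K_k-\varepsilon(\mathcal K_2+\mathcal J)\Bigr]\leq\mathcal E,\\
\frac\dd{\dd t}F\bigl(t,(1-\varepsilon)(1-t),\varepsilon t\bigr)&=p\,\E\Bigl[\sum_{k=3}^{2p}t^{k/2-1}\mathcal K_k+\varepsilon(\mathcal K_2+\mathcal J)\Bigr]\geq-\mathcal E.
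\end{align*}
Integration over $t$ gives the two inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

The second moments of $\bS$ and $\bG$ coincide, so let $p\geq2$.
Put $u:=\|\bG\|_{2p}$, $U:=\max\{u,8b\}$ and $\varepsilon:=8b/U$.
As $\bX_0-\cG$ has the same law as $\bG$, the triangle inequality gives $\|\cG\|_{2p}\leq u$.
Hence,
\[
\|\bG_{\pm\varepsilon}-\bG\|_{2p}\leq\varepsilon u\leq8b,\qquad
\|\sqrt\varepsilon Bg\one\|_{2p}\leq B\sqrt{2p}\leq b,\qquad
\E\tr\cS^2+B^2\leq2U^2.
\]
Since $2b/\varepsilon=U/4$ and $p4^{-p}\leq1/8$, the error in Proposition \ref{prop:sandwich} satisfies
\[
\mathcal E\leq256p^24^{-p}\,b\,(U/2)^{2p-1}\leq2p\cdot16b\cdot(U/2)^{2p-1}.
\]
Consequently, $y^{2p}+\mathcal E\leq(y+16b)^{2p}$ for all $y\geq U/2$.

The first inequality of Proposition \ref{prop:sandwich} thus gives $\|\bS\|_{2p}\leq(U+9b)+16b\leq u+33b$.
The second gives
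\[
u-8b\leq\max\{\|\bS\|_{2p}+b,\ U/2\}+16b.
\]
So, either $u\leq\|\bS\|_{2p}+25b$, or $u\leq u/2+28b$.
In all cases, $|\|\bS\|_{2p}-u|\leq56b=56c_0c_1RTp$.\qed

\section{Proof of Theorem \ref{thm:exp} and the corollaries}\label{sec:cor}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Take $c_*:=2c_0c_1$, so that $2b/\varepsilon\leq p/\theta$.
Apply Proposition \ref{prop:sandwich} with $\bX_0$ replaced by $\bX_0+(2p/\theta)\one$, which does not affect $\mathcal E$, and multiply by $(\theta/2p)^{2p}$.
The error becomes at most $2\theta^24^{-p}(\E\tr\cS^2+B^2)$, which vanishes as $p\to\infty$.

We have $(1+\theta x/2p)^{2p}\to e^{\theta x}$ and $(1+\theta x/2p)^{2p}\leq e^{\theta|x|}$.
By dominated convergence, the tracial moments hence turn into trace exponentials in the limit.
The scalar Gaussian contributes a factor $\exp(\varepsilon B^2\theta^2/2)$.
This is at most $e^{\varepsilon^3}$ because $B\theta\leq\varepsilon$.
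\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Let $0<\theta\leq1/(4c_*RT)$ and $\varepsilon:=4c_*RT\theta$.
As in the treatment of variances in \cite{VWS}, we use a tensor sum.
The matrix $\bS\otimes\one+\one\otimes\bS$ is generated by the same chain and has Gaussian model $\bG\otimes\one+\one\otimes\bG$.
It has dimension $d^2$, its parameter $R$ is doubled, and its parameter $\varsigma$ is at most doubled.
Its parameter $K$ is thus at most $K^2$, and $T$ is at most doubled.
Theorem \ref{thm:exp} therefore applies with this $\varepsilon$ to both models.
Note that $\tr e^{\theta(\bS\otimes\one+\one\otimes\bS)}=(\tr e^{\theta\bS})^2$.

The function $f(\bM):=\theta^{-1}\ln\tr e^{\theta\bM}$ is $1$-Lipschitz for the operator norm, and
\begin{equation}\label{eq:softmax}
\lambda_{\max}(\bM)-\theta^{-1}\ln d\leq f(\bM)\leq\lambda_{\max}(\bM).
\end{equation}
In particular, $|\E f(\bG_{\pm\varepsilon})-\E f(\bG)|\leq\varepsilon\,\E\|\cG\|$.
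Writing $\cG$ as a linear image of a standard Gaussian vector makes $f(\bG_\varepsilon)$ a $\sqrt2\sigma_*$-Lipschitz function of that vector.
Gaussian concentration \cite[Theorem 5.5]{BLM} then gives $\E e^{s(f(\bG_\varepsilon)-\E f(\bG_\varepsilon))}\leq e^{s^2\sigma_*^2}$ for all real $s$.

Set $\xi:=\exp(\theta f(\bS)-\theta\,\E f(\bG))$.
Theorem \ref{thm:exp}, together with Jensen's inequality for the lower bound, now yields for $q\in\{1,2\}$ that
\begin{equation}\label{eq:xi}
\begin{split}
\E\xi^q&\leq\exp\bigl(\varepsilon^3+q\theta\varepsilon\,\E\|\cG\|+q^2\theta^2\sigma_*^2\bigr)\leq e^{C\theta^2\nu^2},\\
\E\xi&\geq\exp\bigl(-\varepsilon^3-\theta\varepsilon\,\E\|\cG\|\bigr)\geq e^{-C\theta^2\nu^2}.
\end{split}
\end{equation}

By \eqref{eq:softmax} and Markov's inequality, $\lambda_{\max}(\bS)-\E\lambda_{\max}(\bG)\geq x/\theta+C\theta\nu^2$ has probability at most $de^{-x}$.
The choice $\theta=\min\{\sqrt x/\nu,\,1/(4c_*RT)\}$ gives \eqref{eq:upper}.

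For \eqref{eq:lower}, we may assume that $x$ exceeds a large absolute constant.
Then $\theta:=1/(x\nu)$ is admissible because $\nu\geq RT$, and \eqref{eq:xi} gives $\E(\xi-1)^2\leq Cx^{-2}$.
On the event in \eqref{eq:lower}, we have $\xi\leq1/2$ by \eqref{eq:softmax}.
Chebyshev's inequality proves \eqref{eq:lower}.

The bound on the expectations follows by integrating the tails.
For the operator norm, apply the result to the block diagonal matrix $\bS\oplus(-\bS)$.
This leaves $R$, $\varsigma$, $\sigma_*$ and $\E\|\cG\|$ unchanged and at most doubles $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By \eqref{eq:pisier} and \eqref{eq:free}, we have $\E\|\bG\|=\|\bS_\free\|+o(\sigma)$ and $\E\|\cG\|\leq(2+o(1))\sigma$.
Hence, eventually $\nu^2\leq v^2+3RT\sigma+(RT)^2$.
If $RT\ln d=o(\sigma)$, then $\nu^2\ln d=o(\sigma^2)$.
We then use the norm version of \eqref{eq:upper}, with $x/\ln d$ tending to infinity sufficiently slowly.
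If $RT(\ln d)^2=o(\sigma)$, then $\nu\ln d=o(\sigma)$, and we also use \eqref{eq:lower} with $x$ tending to infinity sufficiently slowly.
In both cases the deviation is $o(\sigma)$, and $\sigma\leq\|\bS_\free\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bernstein}]
The noncommutative Khintchine inequality \cite[Section 9.8]{Pisier} gives $\|\bG\|_{2p}\leq C\sigma\sqrt p$.
Combine this with $\E\|\bS\|\leq d^{1/2p}\|\bS\|_{2p}$ and Theorem \ref{thm:main} at $p=\lceil\ln(2d)\rceil$.
\end{proof}

\appendix

\section{Properties of the dependence coefficients}

The following facts are classical; see \cite{Bradley} for background.

\begin{lemma}\label{lem:mixing}
Consider random variables with values in standard Borel spaces.
The signed measure $\P_{W\mid V}-\P_W$ almost surely has total mass $|\P_{W\mid V}-\P_W|$ at most $2\varphi(V,W)\leq2$.
If $(U,V,W)$ is a Markov chain, then $\varphi(U,W)\leq\min\{\varphi(U,V),\varphi(V,W)\}$, and likewise for $\rho$.
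Finally, for $i\leq j$,
\[
\varphi(Z_i,Z_j)\leq2^{-\lfloor(j-i)/\Phi\rfloor}\qquad\text{and}\qquad\rho(Z_i,Z_j)\leq2^{-\lfloor(j-i)/\tau\rfloor}.
\]
\end{lemma}

\begin{proof}
For a fixed event $B\in\sigma(W)$, the inequality $|\P(A\cap B)-\P(A)\P(B)|\leq t\,\P(A)$ holds for all $A\in\sigma(V)$ if and only if $|\P(B\mid V)-\P(B)|\leq t$ almost surely.
Letting $B$ range over a countable generating algebra proves the first claim.

Define $P_{V,W}f:=\E[f(W)\mid V]$ and $Q_{V,W}f:=P_{V,W}f-\E f(W)$.
The preceding argument shows that $2\varphi(V,W)$ is the larger of the $L^\infty$ operator norms of $Q_{V,W}$ and $Q_{W,V}$.
Further, $\rho(V,W)$ is the $L^2$ operator norm of $Q_{V,W}$.
For a Markov chain $(U,V,W)$, we have
\[
Q_{U,W}=P_{U,V}Q_{V,W}=Q_{U,V}P_{V,W}=Q_{U,V}Q_{V,W},
\]
and similarly for the reversed chain.
The operators $P$ are contractions, which proves the second claim.
The last expression shows that $2\varphi$ and $\rho$ are submultiplicative.
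Splitting $\{i,\dots,j\}$ into stretches of length $\Phi$ or $\tau$ gives the final claim.
\end{proof}

\section{Proofs of the lower bounds}\label{apx:lower}

All examples have $\bX_0=0$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $m:=\lfloor p/2\rfloor\geq p/3$, and let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs.
Take $n:=mL$ and $\bX_i:=Z_i:=\epsilon_{\lceil i/L\rceil}$.
Then $Z_i$ and $Z_{i+L}$ are independent, so $\Psi\leq L$.
Clearly, $\|\bS\|_{2p}\leq Lm$.
On the other hand, $(2p-1)!!\geq(2p/e)^p$ gives $\|\bG\|_{2p}\geq L\sqrt{2mp/e}\geq1.2\,Lm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dimension}]
Put $q:=n+1$, and let $V_1\subset\dots\subset V_n$ be a uniformly random flag in $\mathbb F_2^q$ with $\dim V_i=i$.
Given the flag, draw $a_1,\dots,a_n$ independently, with $a_i$ uniform on $V_i\setminus\{0\}$ if $i\leq n/2$ and uniform on $V_i^\perp\setminus\{0\}$ if $i>n/2$.
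Each $a_i$ is then uniform on $\mathbb F_2^q\setminus\{0\}$.
With independent uniform signs $\epsilon_i$, the variables $\zeta_i:=(V_i,a_i,\epsilon_i)$ form a time-inhomogeneous Markov chain.

\emph{The moments.}
Index the standard basis of $\mathbb C^d$ by $\mathbb F_2^q$.
Define self-adjoint unitaries by $\bU(a)e_x:=e_{x+a}$ and $\bD(a)e_x:=(-1)^{a\cdot x}e_x$.
Matrices of the same type commute, and $\bU(a)\bD(a')=(-1)^{a\cdot a'}\bD(a')\bU(a)$.
Let $\bX_i:=\epsilon_i\bU(a_i)$ for $i\leq n/2$ and $\bX_i:=\epsilon_i\bD(a_i)$ for $i>n/2$.
Then $R=1$ and $\varsigma^2=n$.

If $i\leq n/2<j$, then $a_i\in V_j$ and hence $a_i\cdot a_j=0$.
So, all the $\bX_i$ commute, and averaging over the signs gives
\[
\E\tr\bS^4=3n^2-2n\geq2.75\,n^2.
\]
Let $(\bX_j')$ be an independent copy of $(\bX_j)$.
For independent uniform nonzero vectors, $\E(-1)^{a\cdot a'}=-1/(d-1)$.
Since $\E\bS^2=n\one$ and the summands are uncorrelated, Wick's formula gives
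\[
\E\tr\bG^4=2n^2+\sum_{i,j=1}^n\E\tr[\bX_i\bX_j'\bX_i\bX_j']=2n^2+\frac{n^2}2-\frac{n^2}{2(d-1)}\leq2.5\,n^2.
\]
The claimed inequality follows because $2.75^{1/4}-2.5^{1/4}>0.03$.

\emph{The correlations.}
Write $[r]:=2^r-1$.
The quantity $\rho(V_i,V_{i+1})^2$ is the second largest eigenvalue of the walk on $i$-dimensional subspaces that moves up one dimension and then back down, both uniformly.
This walk has transition matrix $(\bA+[q-i]\one)/([q-i][i+1])$, where $\bA$ is the adjacency matrix of the Grassmann graph.
The second largest eigenvalue of $\bA$ is $4[i-1][q-i-1]-1$ by \cite[Theorem 9.3.3]{BCN}.
Since $(\zeta_i,V_i,V_{i+1},\zeta_{i+1})$ is a Markov chain, Lemma \ref{lem:mixing} gives
\[
\rho(\zeta_i,\zeta_{i+1})^2\leq\rho(V_i,V_{i+1})^2=\frac{2[i][q-i-1]}{[i+1][q-i]}\leq\frac12.
\]

\emph{Stationarity.}
Define a time-homogeneous chain $Z$ on the product of the state spaces of $\zeta_1,\dots,\zeta_n$ as follows.
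In one step, the new first coordinate is a fresh copy of $\zeta_1$.
Independently for each $i<n$, the new coordinate $i+1$ is drawn from the old coordinate $i$ with the transition kernel from $\zeta_i$ to $\zeta_{i+1}$.
The product of the laws of the $\zeta_i$ is stationary, and we start $Z$ from it.

Up to a shift of the factors, the transition operator is a tensor product of Markov operators.
Each of these fixes the constants and maps centered functions to centered functions with norm at most $2^{-1/2}$.
Hence, $\lambda\leq2^{-1/2}$.
Finally, the $i$th coordinates of $Z_i$ for $i=1,\dots,n$ have the same joint law as $\zeta_1,\dots,\zeta_n$.
We can therefore realize $\bX_i$ as a function of $Z_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:winding}]
Let $L\geq7$, and make $\{-L,\dots,L\}$ into a cycle by joining $L$ to $-L$.
Let $\zeta_0,\zeta_1,\dots$ be the stationary Metropolis chain for $\pi(x)\propto2^{-|x|}$ that proposes each neighbor with probability $1/4$.
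Take $Z_i:=(\zeta_{i-1},\zeta_i)$, and let $\bX_i\in\{-1,0,1\}$ be the signed step along the cycle.
It is centered by reversibility.

Consider a set $A$ with $0\notin A$.
On either side of $0$, the point of $A$ nearest to $0$ carries at least half of the mass of $A$ on that side, and it steps out of $A$ with probability at least $1/4$.
The stationary flow out of $A$ is thus at least $\pi(A)/8$.
By passing to complements, the bottleneck ratio is at least $1/8$.
The chain is lazy, so Cheeger's inequality \cite[Theorem 13.10]{LP} shows that its absolute spectral gap is at least $1/128$.
Lemma \ref{lem:mixing} then gives $\tau\leq C$ for $Z$, uniformly in $L$ and $n$.

Let $w_n\in\mathbb Z$ be the net number of passages from $L$ to $-L$ up to time $n$.
Then
\[
\bS=(2L+1)w_n+\zeta_n-\zeta_0\qquad\text{with}\qquad\|\zeta_n-\zeta_0\|_4\leq C.
\]
The numbers $s_n:=\|w_n\|_2$ satisfy $s_0=0$ and $|s_{n+1}-s_n|\leq\pi(L)^{1/2}\leq0.1$.

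Condition on the positions at all multiples of $2L+1$.
The increments of $w$ over the intermediate stretches are then independent.
If a stretch starts and ends at $0$, then its increment has conditional mean zero by symmetry.
Moreover, a stretch is a full turn from $0$ to $0$ with probability at least $\pi(0)8^{-2L-1}\geq8^{-2L-2}$.
It follows that $s_{r(2L+1)}^2\geq r\,8^{-2L-2}$ for all integers $r\geq1$.
We can hence choose $n\leq(2L+1)8^{2L+2}$ with $0.1\leq s_n\leq0.2$.

As $w_n$ is an integer, $\|w_n\|_4\geq s_n^{1/2}$.
Using that $\|\bG\|_4=3^{1/4}\|\bS\|_2$, we conclude that
\[
\|\bS\|_4-\|\bG\|_4\geq(2L+1)\bigl(s_n^{1/2}-3^{1/4}s_n\bigr)-C\geq0.18\,(2L+1)-C.
\]
On the other hand, $\log_2K\leq\log_2(2+\sqrt n)\leq CL$.
Now let $L$ run through all sufficiently large integers.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHLV} O. Arizmendi, T. Hasebe, F. Lehner and C. Vargas. Relations between cumulants in noncommutative probability. \emph{Adv. Math.} 282 (2015).
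\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).
\bibitem{BCSvH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\bibitem{Fock} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
\bibitem{BDM} M. Banna, I.-M. Dabo and F. Merlev\`ede. Spectral universality for matrices with non-linear correlated entries. arXiv:2609.39793.
\bibitem{Bobkov} S. G. Bobkov. Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. \emph{Probab. Theory Related Fields} 170 (2018).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
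\bibitem{Bradley} R. C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2 (2005).
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024).
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{GLSS} A. Garg, Y. T. Lee, Z. Song and N. Srivastava. A matrix expander Chernoff bound. \emph{Proc. STOC} (2018).
\bibitem{Gordin} M. I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{NSW} J. Neeman, B. Shi and R. Ward. Concentration inequalities for sums of Markov-dependent random matrices. \emph{Inf. Inference} 13 (2024).
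\bibitem{PXZ} Y. Peng, Y. Xin and Z. Zhang. Matrix moment and concentration inequalities for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327.
\bibitem{Pisier} G. Pisier. \emph{Introduction to Operator Space Theory}. Cambridge University Press, 2003.
\bibitem{Rio} E. Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).
\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.
\bibitem{TroppIntro} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8 (2015).
\bibitem{TroppComp} J. A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.
\bibitem{TroppExch} J. A. Tropp. Universality laws for random matrices via exchangeable counterparts. arXiv:2603.05803.
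\bibitem{VWS} A. Van Werde and J. Sanders. Sharp concentration for sums of matrices with Markovian dependence through universality. arXiv:2307.11632.
\bibitem{Zanetti} L. Zanetti. Matrix concentration inequalities for time-inhomogeneous Markov chains. arXiv:2605.24445.
\end{thebibliography}

\end{document}
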